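\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\dv}{\mathop{\mathrm{div}}}
\newcommand{\SO}{\mathop{\mathrm{SO}}}
\newcommand{\Per}{\mathop{\mathrm{Per}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\title{\bf A note on zeroes of monochromatic waves\\ of finite flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\psi$ be a complex solution of $\Delta\psi+\psi=0$ in $\R^d$,
$d\geq2$, with $\int_{|x|<R}|\psi|^2=O(R)$. We prove that $\psi$
vanishes somewhere. This is false with $O(R^{1+\ep})$, and it remains
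true under compactly supported perturbations if the underlying
manifold has $H^1=0$. For a travelling wave, the zeroes in the ball
of radius $R$, counted with multiplicities, have $(d-2)$-measure at
least $cR^{d-1}$. In particular, every beam has phase singularities,
as Andrejic and Lekner expected.
\end{abstract}

\section{Introduction}

Let $M$ be a complete connected smooth Riemannian manifold without
boundary, $\dim M=d\geq2$. We assume that the complement of a compact
subset of $M$ is isometric to $\Omega=\{x\in\R^d:\,|x|>r_0\}$, and
identify it with $\Omega$. Fix a smooth real function $V$ on $M$
which is zero on $\Omega$. Let $B_R$ be the ball $|x|<R$ in $\R^d$,
and let $S$ be the unit sphere. Denote by $E$ the space of all
complex valued $\psi\in C^2(M)$ such that
\begin{equation}\label{flux}
\Delta\psi+(1-V)\psi=0,\qquad
\int_{\Omega\cap B_R}|\psi|^2\,dx=O(R)\quad\text{as }R\to\infty .
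\end{equation}
These are the {\it waves of finite flux}; the wave number is
normalized to $1$ by scaling. If $M=\R^d$ and $V=0$, then $E$
consists of the Herglotz functions
\begin{equation}\label{herg}
\psi(x)=\int_S e^{ix\cdot\om}g(\om)\,d\om,\qquad g\in L^2(S).
\end{equation}
By $H^1(M)$ we mean de Rham cohomology.

\begin{theorem}\label{main}
\begin{itemize}
\item[\rm(1)] If $H^1(M)=0$, then every $\psi\in E$ has a zero. In
particular, the function {\rm(\ref{herg})} has a zero in $\R^d$ for
every $g\in L^2(S)$.
\item[\rm(2)] For every $\ep>0$, the equation $\Delta\psi+\psi=0$ has
a solution in $\R^d$ which has no zero and satisfies
$\int_{B_R}|\psi|^2\,dx=O(R^{1+\ep})$.
\end{itemize}
\end{theorem}

The function $e^{ix}$ on the line shows that $d\geq2$ is needed. It
also matters that $M$ has only one end: on a rotationally symmetric
$\R\times S$ with two Euclidean ends, two independent real radial
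solutions have no common zero, since their Wronskian does not vanish.

Part (1) is a counterpart, for the continuous spectrum, of a theorem
of Gichev \cite{Gi}: on a closed manifold with $H^1=0$, two real
eigenfunctions with the same nonzero eigenvalue vanish simultaneously
at some point. His idea is that a pair without common zeroes gives
rise to a closed 1-form which the equation does not allow to be
exact. He builds this form from the nodal domains. We follow the same
idea with the {\it phase form}
\[
\beta=\Im\frac{d\psi}{\psi},
\]
which is closed outside the set $Z$ of zeroes of $\psi$. On a closed
manifold, exactness of $\beta$ is excluded by the Green formula. In
our setting energy may come in from infinity and return there, and
then a different obstruction has to be found.

The problem originates in optics, where the zeroes of $\psi$ are
called dislocations, vortices, or phase singularities \cite{NB}. A
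{\it beam} is a nonzero function (\ref{herg}) with $g$ supported in a
hemisphere. The Gaussian beam of the paraxial approximation has no
zero, but its exact versions do; see Berry \cite{Be}. Andrejic and
Lekner \cite{AL} found circles of zeroes in families of exact beams,
explained them by a heuristic topological argument, and suggested
that such zeroes are universal. I know of no earlier proof that every
beam has even one zero. When the far field is smooth and
nondegenerate, zeroes can be located by stationary phase; compare
\cite{EPR}, where critical points of real Herglotz functions are
counted in this way. That method does not cover a general beam, whose
far field may be rough and may vanish on a whole band of directions.

The next theorem shows that a beam has many zeroes. Write $x=r\om$,
$\om\in S$. For $\psi\in E$ there are $g_\pm\in L^2(S)$ such that
\[
\psi(r\om)\approx r^{\frac{1-d}2}
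\bigl(g_+(\om)e^{ir}+g_-(\om)e^{-ir}\bigr)
\]
in the mean (Lemma~\ref{far}). The function $J=|g_+|^2-|g_-|^2$ is
the density of the energy flux at infinity. We call $\psi$
{\it standing} if $J=0$ almost everywhere, and {\it travelling}
otherwise. For (\ref{herg}), $J$ is a positive multiple of
$|g(\om)|^2-|g(-\om)|^2$, so all beams are travelling. If
$\psi\not\equiv0$ in $\Omega$, then $\beta$ is locally integrable
there, and $d\beta$ is a distribution supported by $Z$. Let
\[
\nu(R)=\frac1{2\pi}\,|d\beta|(\Omega\cap B_R)\in[0,\infty]
\]
be its normalized total variation. If $0$ is a regular value of
$\psi$, then $\nu(R)$ is the $(d-2)$-dimensional Hausdorff measure of
$Z\cap\Omega\cap B_R$. In general, $\nu$ is our way of counting
zeroes with multiplicities.

\begin{theorem}\label{many}
Let $\psi\in E$ be travelling; no condition on $H^1(M)$ is imposed.
Then
\[
\liminf_{R\to\infty}R^{1-d}\,\nu(R)>0 .
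\]
Moreover, $Z\cap\Omega$ contains points arbitrarily far from any
given linear subspace of codimension $2$.
\end{theorem}

Thus a beam in $\R^3$ with axially symmetric intensity vanishes on
circles of arbitrarily large radius. The method also applies to
singularities of polarization. A monochromatic electric field
$\mathbf E$ is circularly polarized, or zero, exactly at the points
where the complex bilinear square $\mathbf E\cdot\mathbf E$ vanishes.

\begin{corollary}\label{polar}
Let $\mathbf E(x)=\int_Se^{ix\cdot\om}\mathbf g(\om)\,d\om$ in
$\R^3$, where $\mathbf g\in L^2(S,\C^3)$ is supported in a hemisphere
and $\mathbf g\cdot\mathbf g\neq0$ on a set of positive measure. Then
both assertions of Theorem~\ref{many} hold for the function
$\mathbf E\cdot\mathbf E$.
\end{corollary}

Answering a question of \cite{GHV}, Gichev deduced from his theorem
that all orbits of a compact connected irreducible group in a complex
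space of dimension greater than $1$ meet all complex hyperplanes
\cite[Corollary~1]{Gi}. For unitary representations of noncompact
groups this may fail, as a Gaussian shows for the Heisenberg group.
It holds for the group of Euclidean motions.

\begin{corollary}\label{motion}
Let $\pi$ be an irreducible unitary representation of
$\R^d\rtimes\SO(d)$, $d\geq2$, in a Hilbert space of dimension
greater than $1$. Then every orbit of $\pi$ meets every closed
complex hyperplane through the origin.
\end{corollary}

The obstruction behind these results can be described in a few words.
Suppose $\beta=d\theta$. At a large distance $R$, the phase $\theta$
is about $R$ in an outgoing direction and about $-R$ in an incoming
one. The two points can be chosen at a distance $cR$ from each other,
with $c<2$. So the phase has to change faster than that of a plane
wave. Locally this is possible, but the following lemma forbids it on
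the large scale, even where the wave is very weak. We identify
1-forms on $\Omega$ with vector fields and put
$\beta_R(x)=\beta(Rx)$.

\begin{lemma}\label{speed}
Let $\psi\in E$, $\psi\not\equiv0$ in $\Omega$. If $e$ is a
continuous unit vector field on $\R^d\setminus\{0\}$ and $\phi\geq0$
is a continuous function with compact support in
$\R^d\setminus\{0\}$, then
\begin{equation}\label{bound}
\limsup_{R\to\infty}\int\phi\,|e\cdot\beta_R|\,dx\leq\int\phi\,dx .
\end{equation}
\end{lemma}

Its proof adapts classical arguments of the Cartwright--Levinson
theory of functions of exponential type (see \cite[Ch.~III]{Ko}).
Under a nondegeneracy assumption, the best constant in
Theorem~\ref{many} can be found. Let $\kappa_{d-1}$ be the volume of
the unit ball in $\R^{d-1}$.

\begin{proposition}\label{sharp}
Let $\psi$ be given by {\rm(\ref{herg})}, where
$|g(\om)|\neq|g(-\om)|$ almost everywhere. Then
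\[
\liminf_{R\to\infty}R^{1-d}\,\nu(R)\geq\frac{\kappa_{d-1}}\pi .
\]
\end{proposition}

Equality holds for $g(\om)=e^{a\om_1}$, $a>0$, the standard exact
version of the Gaussian beam. Indeed, in this case $\psi$ is a
multiple of $\varrho^{1-d/2}J_{d/2-1}(\varrho)$, where $J_{d/2-1}$ is
the Bessel function and $\varrho^2=|x|^2-a^2-2iax_1$. The positive
zeroes $j_n$ of $J_{d/2-1}$ are simple, $j_n\sim\pi n$, and there are
no nonreal zeroes. Hence $0$ is a regular value of $\psi$, and $Z$ is
the union of the spheres
\[
x_1=0,\qquad |x|^2=a^2+j_n^2 .
\]
Summing their measures, we get
$\nu(R)\sim\kappa_{d-1}R^{d-1}/\pi$. In particular, the exponent in
Theorem~\ref{many} cannot be improved.

Our results do not say how close to the focus the first zero lies; in
this example its distance from the origin exceeds $a$. For standing
waves we prove only that $Z\neq\emptyset$. I do not know whether $Z$
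must be unbounded for them, or whether the assumption $H^1(M)=0$ can
be dropped.

\section{Proofs of the results}

We use the following facts from \cite{AH} (see also
\cite[Theorems~7.1.26 and 7.1.27]{Ho}). A solution of
$\Delta\psi+\psi=0$ in $\R^d$ with $\int_{B_R}|\psi|^2=O(R)$ has the
form (\ref{herg}). Conversely, (\ref{herg}) implies
\begin{equation}\label{ah}
\int_{B_R}|\psi|^2\,dx\leq CR\,\|g\|^2_{L^2(S)}\qquad
\text{for all }R>0 .
\end{equation}
We may assume $r_0\geq1$. Set $r_1=10(r_0+1)$ and
\[
D=\{t\in\C:\ |t|>r_1,\ \Im t>0\}.
\]

\begin{lemma}\label{far}
Let $\psi\in E$. There exist $g_\pm\in L^2(S)$ such that
\begin{equation}\label{asym}
\begin{aligned}
r^{\frac{d-1}2}\,\psi(r\om)&=g_+(\om)e^{ir}+g_-(\om)e^{-ir}+\ep_0,\\
r^{\frac{d-1}2}\,\nabla\psi(r\om)&=
i\om\bigl(g_+(\om)e^{ir}-g_-(\om)e^{-ir}\bigr)+\ep_1,
\end{aligned}
\end{equation}
where
$\frac1R\int_{r_1}^R\int_S(|\ep_0|^2+|\ep_1|^2)\,d\om\,dr\to0$ as
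$R\to\infty$. Furthermore, for some constant $C$,
\begin{itemize}
\item[\rm(A)] $\psi$ extends holomorphically to the set of
$z\in\C^d$ with $|\Re z|>r_1$ and $2|\Im z|<|\Re z|$, and
$|\psi(z)|\leq Ce^{|\Im z|}$ there;
\item[\rm(B)] for each $\om\in S$, the function
$t\mapsto\psi(t\om)$, $t>r_1$, has a continuous extension to the
closure of $D$ which is holomorphic in $D$ and bounded in modulus by
$Ce^{\Im t}$.\footnote{On the negative half-axis, this extension need
not coincide with the original function.}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth function on $\R^d$ which is $0$ near the
closure of $B_{r_0}$ and $1$ outside $B_{r_0+1}$. Then
$f=(\Delta+1)(\zeta\psi)$ is smooth and vanishes outside
$B_{r_0+1}$. The outgoing fundamental solution of $\Delta+1$ is
$G(|x|)$, where
$G(\varrho)=c_d\,\varrho^{1-d/2}H^{(1)}_{d/2-1}(\varrho)$. Put
\[
\psi_1(x)=\int G(|x-y|)f(y)\,dy,\qquad \psi_0=\zeta\psi-\psi_1 .
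\]
By the asymptotics of the Hankel function \cite[\S10.17]{Ol},
$\psi_1$ satisfies (\ref{asym}) with $g_-=0$, and
\begin{equation}\label{hankel}
|G(\varrho)|\leq Ce^{|\Im\varrho|}\qquad\text{if }|\varrho|\geq1,\quad
-\tfrac\pi2\leq\arg\varrho\leq\tfrac{3\pi}2 .
\end{equation}
Hence $\psi_0$ is a solution in $\R^d$ with
$\int_{B_R}|\psi_0|^2=O(R)$, and it has the form (\ref{herg}). If $g$
is smooth, stationary phase gives (\ref{asym}) for $\psi_0$ with
\begin{equation}\label{gpm}
g_\pm(\om)=(2\pi)^{\frac{d-1}2}e^{\mp\frac{i\pi(d-1)}4}\,g(\pm\om).
\end{equation}
For general $g$, approximate it by smooth functions and apply
(\ref{ah}) to $\psi_0$ and to its first derivatives, which are also
of the form (\ref{herg}).

The function $\psi_0$ is entire and
$|\psi_0(z)|\leq\|g\|_{L^1}e^{|\Im z|}$. So it remains to check (A)
and (B) for $\psi_1$. Let $y\in\supp f$. For $z$ as in (A), put
$w=z-y$. Then $\Re(w\cdot w)\geq1$, and the principal root
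$\varrho=\sqrt{w\cdot w}$ satisfies
\[
2(\Im\varrho)^2=|w\cdot w|-\Re(w\cdot w)\leq2|\Im w|^2=2|\Im z|^2 .
\]
Thus (A) follows from (\ref{hankel}). For (B), extend $|t\om-y|$ by
the formula
\[
\varrho=t\sqrt{1-2\,\om\cdot y/t+|y|^2/t^2}.
\]
On the closure of $D$, the radicand differs from $1$ by less than
$\frac14$. Hence $\varrho=t+O(1)$ uniformly, and (\ref{hankel})
applies again.
\end{proof}

The next lemma bounds the total variation of the argument of a
holomorphic function of one variable.

\begin{lemma}\label{onevar}
Let $F\not\equiv0$ be holomorphic and satisfy
$|F(t)|\leq e^{|\Im t|}$ in a connected neighbourhood of the square
$|\Re t|\leq\ell$, $|\Im t|\leq\ell$. Let $\phi\geq0$ be a smooth
function on $\R$ supported in $[-\frac12,\frac12]$. Then, with an
absolute constant $C$,
\[
\int\phi\Bigl(\frac t\ell\Bigr)\Bigl|\Im\frac{F'(t)}{F(t)}\Bigr|\,dt
\leq\int\phi\Bigl(\frac t\ell\Bigr)\,dt
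+\frac{C\|\phi\|_{C^2}}\ell\int_{-\ell}^\ell\log\frac1{|F(t)|}\,dt .
\]
\end{lemma}

\begin{proof}
We may assume that $F$ has no zero on $[-\ell,\ell]$. Indeed, for
small $\delta>0$ this is true of $e^{-\delta}F(t+i\delta)$, and we can
let $\delta\to0$, using Fatou's lemma on the left and convergence of
the logarithms in $L^1$ on the right.

Write $y=\Im t$ and let $Q$ be the upper half of the square. Choose a
smooth function $\eta$ with compact support in $(-\ell,\ell)$ such
that $0\leq\eta\leq1$ and $\eta=1$ on $[-\ell/2,\ell/2]$. Let $H$ and
$\Phi$ be the harmonic functions in $Q$ which vanish on the three
upper sides and are equal on the base to $\eta\log(1/|F|)$ and
$\phi(t/\ell)$, respectively. They are smooth up to the boundary, by
odd reflection at the corners. By scaling,
$|\partial_y\Phi|\leq C\|\phi\|_{C^2}/\ell$ on the base.

The function $v=y-\log|F|$ is nonnegative and superharmonic in $Q$,
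and $v\geq H$ on $\partial Q$. Hence $v\geq H$ in $Q$, with equality
on $[-\ell/2,\ell/2]$. On this segment, therefore,
\[
1+\Im\frac{F'}F=\partial_yv\geq\partial_yH .
\]
Replacing $F(t)$ by $\overline{F(\bar t)}$ does not affect $H$ and
changes the sign of $\Im(F'/F)$. Consequently,
$|\Im(F'/F)|\leq1-\partial_yH$. Multiply this by $\phi(t/\ell)$ and
integrate. By the Green formula,
\[
\int\phi\Bigl(\frac t\ell\Bigr)\,\partial_yH\,dt
=\int\eta\,\log\frac1{|F|}\;\partial_y\Phi\,dt ,
\]
and the assertion follows.
\end{proof}

Recall that $\log|\psi|$ is locally integrable if $\psi\not\equiv0$ is
real analytic on a connected manifold. Applying Lemma~\ref{onevar}
with small $\ell$ on the lines parallel to the coordinate axes, we
see that $\beta$ is locally integrable in $\Omega$, as was stated in
the introduction.

\begin{proof}[Proof of Lemma~\ref{speed}]
We use only properties (A) and (B). Multiplying $\psi$ by a constant,
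we may assume $C=1$ in both. Then $\Lambda=\log(1/|\psi|)$ is
nonnegative for $|x|>r_1$. We first show that $\psi$ cannot be
exponentially small on a large set:
\begin{equation}\label{logint}
\int_{|x|>2r_1}\frac{\Lambda(x)}{|x|^{d+1}}\,dx<\infty .
\end{equation}
Since $\psi\not\equiv0$, there is $t_0\in D$ with $\Re t_0>r_1$ and
$2\Im t_0<\Re t_0$ such that the real analytic function
$\om\mapsto\psi(t_0\om)$ is not identically zero on $S$. As $S$ is
connected, the logarithm of its modulus is integrable. By (B), the
function $\log|e^{it}\psi(t\om)|$ is subharmonic and nonpositive in
$D$. The map $t\mapsto t+r_1^2/t$ takes $D$ conformally onto the
upper half-plane. So the harmonic measure of $D$ at $t_0$ has density
at least $ct^{-2}$ on $[2r_1,\infty)$, where $c>0$. It follows that
\[
c\int_{2r_1}^\infty\frac{\Lambda(t\om)}{t^2}\,dt
\leq\log\frac1{|e^{it_0}\psi(t_0\om)|}.
\]
Integration over $S$ gives (\ref{logint}). If $0<a<b$, then for large
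$R$
\begin{equation}\label{small}
\frac1R\int_{a<|x|<b}\Lambda(Rx)\,dx
\leq b^{d+1}\int_{|x|>aR}\frac{\Lambda(x)}{|x|^{d+1}}\,dx ,
\end{equation}
and the right-hand side tends to $0$ as $R\to\infty$.

Now let $e$ be constant, and let $\phi$ be smooth and supported in
the ball of radius $\delta/2$ centred at a point $x_0\neq0$, where
$\delta=|x_0|/8$. Take $x'$ in this ball with $x'-x_0\perp e$. For
large $R$ and almost every $x'$, by (A), Lemma~\ref{onevar} applies
to $F(t)=\psi(Rx'+te)$ with $\ell=\delta R$. After the substitution
$t=Rs$ it gives
\[
\int\bigl(\phi\,|e\cdot\beta_R|\bigr)(x'+se)\,ds
\leq\int\phi(x'+se)\,ds
+\frac{C'}R\int_{-\delta}^{\delta}\Lambda\bigl(R(x'+se)\bigr)\,ds ,
\]
where $C'$ does not depend on $x'$ and $R$. Integrating over $x'$ and
using (\ref{small}), we get (\ref{bound}). By a partition of unity
and approximation from above, (\ref{bound}) holds for constant $e$
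and all admissible $\phi$.

Finally, let $e$ be continuous. Given $\ep>0$, write $\phi$ as a
finite sum of continuous functions $\phi_k\geq0$ such that $e$
differs by at most $\ep$ from a constant unit vector on each
$\supp\phi_k$. The constant case, applied to these vectors and to the
coordinate vectors, bounds the left-hand side of (\ref{bound}) by
$(1+d\ep)\int\phi\,dx$. Let $\ep\to0$.
\end{proof}

By Lemma~\ref{speed}, every sequence $R\to\infty$ has a subsequence
along which $\beta_R\,dx$ converges weakly, as a vector measure on
$\R^d\setminus\{0\}$. Taking constant $e$ in (\ref{bound}), we see
that the limit is $\beta_\infty\,dx$, where
\begin{equation}\label{one}
|\beta_\infty|\leq1\quad\text{almost everywhere.}
\end{equation}
We call $\beta_\infty$ a {\it limit field}.

\begin{lemma}\label{notclosed}
Let $L_+,L_-\subset S$ have positive measure. Suppose that a
measurable field $\beta_\infty$ in $B_1$ satisfies {\rm(\ref{one})}
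and that
\begin{equation}\label{radial}
\om\cdot\beta_\infty(r\om)=\pm1\qquad
\text{for almost all }r\om\text{ with }\om\in L_\pm .
\end{equation}
If $W$ is a linear subspace of codimension $2$, then
$d\beta_\infty\neq0$ in $B_1\setminus W$.
\end{lemma}

\begin{proof}
Assume the contrary. Multiply a test form by a cutoff function which
vanishes near $W$ and equals $1$ at distances greater than $\ep$ from
$W$. Since $\beta_\infty$ is bounded, the error is
$O(\ep^{-1}\ep^2)$. Hence $\beta_\infty$ is closed in $B_1$, and so
it is exact: $\beta_\infty=ds$, where $s$ is Lipschitz with constant
$1$ on the closed ball. By (\ref{radial}) and Fubini's theorem,
$s(\om)-s(0)=\pm1$ for almost all $\om\in L_\pm$. We can choose such
$\om_+\in L_+$ and $\om_-\in L_-$ with $\om_-\neq-\om_+$. Then
\[
2=s(\om_+)-s(\om_-)\leq|\om_+-\om_-|<2,
\]
a contradiction.
\end{proof}

For $\psi\in E$, consider the current
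$j=\Im(\bar\psi\,\nabla\psi)$. Since $V$ is real, $\dv j=0$ on $M$.
By (\ref{asym}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{current}
\frac1R\int_R^{2R}\int_S
\bigl|r^{d-1}j(r\om)-J(\om)\,\om\bigr|\,d\om\,dr\to0
\quad\text{as }R\to\infty .
\end{equation}
The flux of $j$ through each sphere $|x|=r>r_0$ is zero, because the
sphere bounds a compact part of $M$. Therefore
\begin{equation}\label{balance}
\int_SJ\,d\om=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{many}]
Put $L_+=\{J>0\}$ and $L_-=\{J<0\}$. By (\ref{balance}), both sets
have positive measure. Let $\Gamma_\pm$ be the cones over them. We
claim that every limit field satisfies (\ref{radial}).

Set $\gamma_R(r\om)=\om\cdot\beta_R(r\om)$ and let $\gamma_R^\pm$ be
its positive and negative parts. Passing to a further subsequence, we
may assume that $\gamma_R^\pm\,dx$ converge weakly to measures
$\mu_\pm$. Then $\mu_+-\mu_-=(\om\cdot\beta_\infty)\,dx$. By
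Lemma~\ref{speed} with the radial field $e$,
\begin{equation}\label{sum}
\mu_++\mu_-\leq dx .
\end{equation}
For $\om\in L_+$, define
\[
q(r,\om)=\Im\frac{i(g_+e^{ir}-g_-e^{-ir})}{g_+e^{ir}+g_-e^{-ir}}
=\frac{|g_+|^2-|g_-|^2}{|g_++g_-e^{-2ir}|^2}.
\]
As a function of $r$, this is a Poisson kernel: it is positive and
$\pi$-periodic, with mean value $1$. The modulus of the first
denominator is at least $|g_+|-|g_-|>0$, a bound independent of $r$.
So (\ref{asym}) implies that $\gamma_R(r\om)-q(Rr,\om)\to0$ locally
in measure on $\Gamma_+$. Let $m_N(\om)$ be the mean value of
$\min\{q(r,\om),N\}$ over $r$. For $\phi$ as in Lemma~\ref{speed},
bounded convergence and periodicity of $q$ give
\[
\int\phi\,d\mu_+\geq\lim_{R\to\infty}
\int_{\Gamma_+}\phi\,\min\{\gamma_R^+,N\}\,dx
=\int_{\Gamma_+}\phi\,m_N\,dx .
\]
Since $m_N$ increases to $1$ as $N\to\infty$, we have $\mu_+\geq dx$
on $\Gamma_+$. In the same way, $\mu_-\geq dx$ on $\Gamma_-$.
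Together with (\ref{sum}), this proves (\ref{radial}).

For every compact set $K\subset B_1\setminus\{0\}$ and large $R$,
scaling gives
\begin{equation}\label{scale}
|d\beta_R|(K)\leq2\pi R^{1-d}\,\nu(R).
\end{equation}
If $R^{1-d}\nu(R)\to0$ along a sequence, then a corresponding limit
field is closed in $B_1\setminus\{0\}$. If $Z\cap\Omega$ lies within
a bounded distance of a subspace $W$ of codimension $2$, then
$\beta_R$ is closed near any compact subset of $B_1\setminus W$ for
large $R$, so every limit field is closed in $B_1\setminus W$. Both
conclusions contradict Lemma~\ref{notclosed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
1) Suppose that $\psi\in E$ has no zero. By Theorem~\ref{many},
$\psi$ is standing. Then (\ref{current}) means that
\[
\frac1R\int_{R<|x|<2R}|j|\,dx\to0 .
\]
The form $\beta$ is smooth and closed on $M$. Since $H^1(M)=0$, we
have $\beta=d\theta$ for a smooth real function $\theta$, and
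$j=|\psi|^2\nabla\theta$. Take smooth functions $0\leq\eta_R\leq1$
on $M$ which vanish for $|x|\geq2R$, equal $1$ outside the set
$|x|>R$, and satisfy $|\nabla\eta_R|\leq2/R$. Multiply the equation
$\dv j=0$ by $\eta_R\arctan\theta$ and integrate by
parts:\footnote{Testing this equation with a bounded function of the
phase is a familiar device in Liouville theorems; see, for example,
\cite{GXX}.}
\[
\int_M\eta_R\,\frac{|\psi|^2|\nabla\theta|^2}{1+\theta^2}
=-\int_M\arctan\theta\;\langle j,\nabla\eta_R\rangle
\leq\frac\pi R\int_{R<|x|<2R}|j|\,dx\to0 .
\]
Hence $\theta$ is constant, and a constant multiple of $\psi$ is a
positive solution of $\Delta u+u=0$ in $\Omega$. This is impossible.
Indeed, $\Omega$ contains arbitrarily large balls, and the mean value
of $u$ over the sphere of radius $r$ about the centre of such a ball
is a multiple of $r^{1-d/2}J_{d/2-1}(r)$, which has positive zeroes.

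2) We may assume $\ep<d-1$. Put
\[
b=\frac{d-1}2,\qquad a=\frac{d-1-\ep}4,\qquad
f(t)=e^{it/2}\,{}_1F_1(a;b;-it).
\]
The function $f$ is entire, $f(0)=1$, and $f(-t)=\overline{f(t)}$ for
real $t$. Kummer's equation takes the form
\begin{equation}\label{kummer}
tf''+bf'=\frac{i\ep-t}4\,f .
\end{equation}
Since $0<a<b-a$, the asymptotics of ${}_1F_1$ \cite[\S13.7]{Ol} give
$|f(t)|\leq C|t|^{-a}$ for real $t\neq0$. By (\ref{kummer}),
\[
\bigl(t^b\Im(\bar ff')\bigr)'=\frac\ep4\,t^{b-1}|f|^2\qquad(t>0).
\]
Hence $\Im(\bar ff')>0$ for $t>0$, and $f$ has no real zero. Define
\[
\psi(x)=f(\xi)f(\eta),\qquad\xi=x_1+r,\quad\eta=x_1-r,\quad r=|x|.
\]
This expression is entire and even in $r$. So $\psi$ is real analytic
in $\R^d$, and it has no zero. For $x\neq0$ we have
\[
\nabla\xi\cdot\nabla\eta=0,\qquad|\nabla\xi|^2=\frac{2\xi}r,\qquad
|\nabla\eta|^2=-\frac{2\eta}r,\qquad\Delta\xi=-\Delta\eta=\frac{2b}r .
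\]
Therefore, by (\ref{kummer}),
\[
\Delta\psi=\frac2r\Bigl(\frac{i\ep-\xi}4-\frac{i\ep-\eta}4\Bigr)\psi
=-\psi .
\]
Finally, $|\xi\eta|=|x'|^2$, where $x'=(x_2,\dots,x_d)$. Thus
$|\psi|^2\leq C|x'|^{-4a}$ with $4a=d-1-\ep$, and
$\int_{B_R}|\psi|^2\,dx=O(R^{1+\ep})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{polar}]
Put $F(x)=\mathbf E(x/2)\cdot\mathbf E(x/2)$. This function is entire
and $|F(z)|\leq Ce^{|\Im z|}$, so it has properties (A) and (B). Let
$L_+$ be the part of the open hemisphere where
$\mathbf g\cdot\mathbf g\neq0$, and $L_-=-L_+$. Apply (\ref{asym})
and (\ref{gpm}) to the components of $\mathbf E$. On $L_+$ only the
term with $e^{ir}$ is present, and on $L_-$ only the term with
$e^{-ir}$. It follows that $F\not\equiv0$ and
$(\partial_rF/F)(Rx)\to\pm i$ locally in measure on the cone over
$L_\pm$. Lemma~\ref{speed} holds for the phase form of $F$, since its
proof uses only (A) and (B). The proof of Theorem~\ref{many} now
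applies with $q=\pm1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{motion}]
We have to show that each matrix element of $\pi$ has a zero. If
$\pi$ is trivial on translations, this is \cite[Corollary~1]{Gi} for
$\SO(d)$. Otherwise, by Mackey's description of representations of
semidirect products, $\pi$ acts on the $L^2$ sections of a
homogeneous Hermitian bundle over $S$ by
\[
(\pi(x,A)f)(\om)=e^{ikx\cdot\om}(Af)(\om),\qquad
x\in\R^d,\quad A\in\SO(d),
\]
where $k>0$ and $|(Af)(\om)|=|f(A^{-1}\om)|$. Thus
\[
\langle\pi(x,A)f_1,f_2\rangle=\int_Se^{ikx\cdot\om}g_A(\om)\,d\om,
\qquad|g_A(\om)|\leq|f_1(A^{-1}\om)|\,|f_2(\om)| .
\]
By Fubini's theorem,
$\int_{\SO(d)}\|g_A\|^2_{L^2(S)}\,dA\leq C\|f_1\|^2\|f_2\|^2$. Hence
$g_A\in L^2(S)$ for almost every $A$. For any such $A$,
Theorem~\ref{main} provides a zero in the variable $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
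By (\ref{gpm}), $L_-=-L_+$, and by the assumption these two sets
cover $S$ up to a null set. So $L_+$ has half the measure of $S$.
From (\ref{one}) and (\ref{radial}) we see that the only limit field
is $\beta_\infty=\sigma(\om)\,dr$, where $\sigma=\pm1$ on $L_\pm$.
Then $d\beta_\infty=d\sigma\wedge dr$, and
\[
|d\beta_\infty|\bigl(B_1\setminus\{0\}\bigr)
=2\Per(L_+)\int_0^1r^{d-2}\,dr=\frac{2\Per(L_+)}{d-1},
\]
where $\Per(L_+)\in[0,\infty]$ is the perimeter of $L_+$ in $S$. By
the isoperimetric inequality on the sphere, $\Per(L_+)$ is not less
than the measure of an equator, which is $(d-1)\kappa_{d-1}$. The
total variation is lower semicontinuous under weak convergence.
Hence (\ref{scale}) yields
$\liminf_{R\to\infty}2\pi R^{1-d}\nu(R)\geq2\kappa_{d-1}$.
\end{proof}

\end{document}
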